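# Instance-Optimal Algorithms for Counting Star Subgraphs with Applications to Join Selectivity Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $(1\pm\epsilon)$-approximation of $S_p=\sum_i\binom{x_i}{p}$ when index $i$ can be sampled with probability proportional to $x_i$. This covers self-join selectivity, and counting $p$-stars in a graph from random edges. With $m=\sum_i x_i/2$, Aliakbarpour et al. gave an algorithm using $\tilde O(m/(\epsilon^2S_p^{1/p}))$ samples. For the moments $\sum_i x_i^p$, Fan and Shin recently reduced the factor $\epsilon^{-2}$ to $\epsilon^{-2/p}$ and proved matching worst-case bounds.

We determine the sample complexity of each individual input. We define an explicit quantity $k^*(x,\epsilon)$ and give an algorithm that uses $O(k^*)$ expected samples without knowing $m$ or the number of items. Under mild conditions, every correct algorithm needs $\Omega(k^*)$ samples on $x$, even if it was designed for $x$. The same holds for moments of every real order $p\ge1$. Our bound implies the moment bounds of Fan and Shin, and improves them by a factor $\epsilon^{-1/p}$ on inputs as simple as large regular graphs with $p\ge3$.

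For graphs, we also find the worst-case query complexity in terms of $n$, $S_p$ and $\epsilon$, up to constant factors. Degree and random edge queries attain it, and neighbor and pair queries do not help. This settles the range $S_p>n^p$ left open by Aliakbarpour et al. We also improve their bound for directed paths of length two.

## 1 Introduction

Let $x_1,\dots,x_n\ge0$ be unknown weights. A *weighted sample* reveals an index $i$, chosen with probability proportional to $x_i$, together with $x_i$. We ask how many samples are needed to approximate $S_p=\sum_i\binom{x_i}{p}$.

Aliakbarpour, Biswas, Gouleakis, Peebles, Rubinfeld and Yodpinyanee [ABG+18] posed this question with two applications. If the $x_i$ are the degrees of a graph, then $S_p$ is its number of $p$-stars, and a random endpoint of a random edge is a weighted sample. If the $x_i$ are the frequencies of the values in a database column, then $S_2$ counts the pairs of rows that match in a self-join, and a random row is a weighted sample.

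Their main theorem gives a $(1\pm\epsilon)$-approximation from $\tilde O(m/(\epsilon^2S_p^{1/p}))$ samples when $n$ and $m=\sum_ix_i/2$ are known. The best later bound is due to Fan and Shin [FS26]. For graphs of matching number $\nu$, they estimate $\sum_ix_i^p$ with

$$O\left(\min\left\{\nu^{1-1/p}\epsilon^{-2/p},\ \nu^{1-1/(2p-1)}\epsilon^{-2/(2p-1)}\right\}\right)\tag{1}$$

expected queries, and show that this is optimal in the worst case for each $\nu$.

A worst-case bound does not say what a particular table or graph requires. Bhattacharya, Mondal and Pradhan [BMP26] began the study of that question. For $p=1$, their upper and lower bounds differ by a factor of at least $1/\epsilon$, and the lower bound covers inputs with a constant number of distinct weights. For higher moments they give an upper bound that grows as $\epsilon^{-2}$. We answer the question up to constant factors.

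### 1.1 Our Contribution

We treat stars and moments together. Each item has a *value* $0\le f_i\le x_i^p$, and the target is $F=\sum_if_i$. Write $W=\sum_ix_i$. For $\lambda>0$, summing over the items of positive weight, define

$$V(\lambda)=\sum_i\frac{f_i^2e^{-\lambda x_i}}{\lambda x_i},\qquad R(\lambda)=\sum_if_ie^{-\lambda x_i},\qquad I(\lambda)=\sum_i\lambda x_i(1-e^{-\lambda x_i}).$$

Let $\sigma^2(\lambda)=V(\lambda)+R(\lambda)^2/I(\lambda)$, and set

$$\lambda^*=\min\{\lambda\ge(\epsilon F)^{-1/p}:\ \sigma(\lambda)\le\epsilon F\},\qquad k^*(x,\epsilon)=W\lambda^*.$$

**Our main result is that $k^*(x,\epsilon)$ is the sample complexity of the input $x$.**

- One algorithm, given only $p$ and $\epsilon$, uses $O(k^*)$ expected samples on every input (Theorem 3.5).
- For stars and for moments, every algorithm that is correct on all inputs uses $\Omega(k^*)$ expected samples on $x$ (Theorem 4.1). The only conditions are that some label is unused, that $\epsilon S_p\ge1$ for stars, and that $\epsilon$ is below an absolute constant if $p<2$.

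For $p\ge2$ we show that

$$\frac{W}{(\epsilon F)^{1/p}}\le k^*\le\frac{2pW}{(\epsilon^2F)^{1/p}},$$

and that $k^*$ is always within the bound (1) for degree moments. It is often smaller. On a regular graph with $\epsilon\ge n^{-1/2}$, the bound (1) is $n^{1-1/p}\epsilon^{-2/p}$, whereas $k^*=\Theta(n^{1-1/p}\epsilon^{-1/p}+\sqrt n/\epsilon)$.

Instance optimality here refers to weighted sampling, which is the general model and the database model of [ABG+18]. An algorithm for graphs can also use adjacencies and query arbitrary vertices, and we do not claim instance optimality against such algorithms. For them we prove the tight worst-case bounds in Table 1 (Theorems 3.7 and 4.3).

| Range of $S_p$ | [ABG+18]: degree and random edge queries, constant $\epsilon$ | This paper: every $\epsilon$, with or without neighbor and pair queries |
|---|---|---|
| $S_p\le n$ | $\tilde\Theta(n/S_p^{1/p})$ | $\Theta\big(n/(\epsilon^2S_p)^{1/p}\big)$ |
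| $n<S_p\le n^p/\epsilon^2$ | $\tilde\Theta(n^{1-1/p})$ | $\Theta\big(n^{1-1/p}/\epsilon^{2/p}\big)$ |
| $S_p>n^p/\epsilon^2$ | $\Omega(n^{p-1/p}/S_p^{1-1/p})$ and $\tilde O(n^{1-1/p})$ | $\Theta\big(n^{p-1/p}/(\epsilon^2S_p^{1-1/p})\big)$ |

*Table 1: Query complexity of counting $p$-stars. Entries in the last column are capped at $n$. We write $T(n,S_p,\epsilon)$ for the capped expression.*

Finally, consider directed graphs whose in-degrees and out-degrees are within a factor $r$ of each other. Appendix D counts paths of length two with $O(\sqrt{rn}/\epsilon)$ queries. The bound in [ABG+18] is $O(r\sqrt n)$ for constant $\epsilon$.

### 1.2 Our Approaches

Our algorithm keeps the set $U$ of items it has seen, whose total value and weight it knows exactly. It estimates the remaining value from the samples that fall between successive returns to $U$. This estimator is unbiased and does not involve $W$. When $U$ comes from about $\lambda W$ samples and a similar number are spent on estimation, the variance is typically $O(\sigma^2(\lambda))$. The algorithm doubles $\lambda$ until a test certifies that the variance is small. Because the sets $U$ are nested, the variance at least halves in each round. The errors of the test then form a geometric series, and no logarithmic factor is lost.

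The lower bound matches each part of the definition of $k^*$ with a perturbation of the given input.

- The condition $\lambda\ge(\epsilon F)^{-1/p}$ corresponds to inserting one heavy item.
- The term $V$ corresponds to deleting items at random, with probabilities tuned to their values.
- The term $R^2/I$ corresponds to deleting light items while raising the sampling rate, so that the two changes cancel to first order.

For graphs, we hide many high-degree vertices in a regular graph so that each query reveals a constant expected number of hidden bits.

### 1.3 Related Work

Star counting without edge samples was studied in [GRS11, ERS19], and general subgraph counting with edge samples in [AKK19]. Biswas, Eden and Rubinfeld [BER21] sample a star in time $O(\min\{m/S_p^{1/p},\,mn^{p-1}/S_p\})$. Sum estimation from weighted samples goes back to [MPX07], and its worst-case complexity is $\Theta(\sqrt n/\epsilon)$ [BT24]. Moments were studied in [BP25]. The $\Omega(n^{1-1/p}/\epsilon^2)$ lower bound stated there does not hold throughout its stated range, as [FS26] observed. Instance optimality originates in [FLN03], and Adar [Ada26] studies it for the $\ell_2$ norm of a distribution.

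The closest work is [FS26]. The exponent $2/p$, and the observation that counting each sampled item only once lowers the variance, are due to them. Estimating $W$ from returns to a sampled set appears in both [BMP26] and [FS26].

Several other ingredients are classical.

- Adding the known values to an estimate of the remainder is the idea of Raj [Raj56].
- Sums over excursions from a known set are used for random walks in [ARS16].
- Our crude estimate of $W$ is a version of Schnabel's estimator [Sch38].
- Two-term variance formulas like $\sigma^2$ are familiar in capture–recapture statistics [HBC+03].
- Section 3.5 combines the ratio estimator of [BT24], a degree threshold chosen as in [BCS25], and the degree bound used in [BER21].
- The graph lower bound follows the embedding method of [ER18]. Hiding $\Theta(\epsilon^{-2})$ stars is used in [FS26] for a weaker query model.

The new elements are the quantity $k^*$, a stopping rule that attains it, the lower bound for every input, and the tight bounds of Table 1.

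## 2 Preliminaries

### 2.1 Input Specification

Throughout, $p\ge1$ is fixed, $0<\epsilon\le1/2$ and $F>0$. Hidden constants may depend on $p$, and we have not optimized the explicit ones. For *stars*, $p\ge2$ and the weights are integers, and $f_i=\binom{x_i}{p}$. For *moments*, $p$ and the weights are real, and $f_i=x_i^p$.

For a set $U$ of items, write $x(U)=\sum_{i\in U}x_i$ and $f(U)=\sum_{i\in U}f_i$. Since $f_i\le x_i^p$, we have $F^{1/p}\le W$. An output is *accurate* if it lies in $[(1-\epsilon)F,(1+\epsilon)F]$.

### 2.2 Query Access

A weighted sample returns $(i,x_i,f_i)$ with probability $x_i/W$. In a database it costs one random row and one index lookup.

Graphs are simple and have the known vertex set $[n]$. A query may ask for the degree of a vertex, the $j$th neighbor of a vertex, whether a pair is adjacent, or a uniformly random edge. One random edge query and one degree query give a weighted sample, with $x_v=\deg(v)$ and $W=2m$.

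### 2.3 Basic Properties of $k^*$

Inequalities (A1)–(A4) are listed in Appendix A.

**Lemma 2.1.** *For $K\ge1$, we have $I(K\lambda)\ge KI(\lambda)$ and $\sigma^2(K\lambda)\le\sigma^2(\lambda)/K$. Moreover, $I(\lambda^*)\ge1/2$ and $W/\|x\|_2\le2k^*$.*

*Proof.* The functions $\lambda V(\lambda)$ and $R(\lambda)$ are nonincreasing, and $I(\lambda)/\lambda$ is nondecreasing. This gives the first two claims. As $\sigma$ is continuous, it also shows that $\lambda^*$ exists.

If $I(\lambda)<1/2$, then (A1) gives $\lambda x_i<1$ for all $i$. Hence $R(\lambda)\ge F/e$ and $\sigma^2(\lambda)>2F^2/e^2>(\epsilon F)^2$. Therefore $1/2\le I(\lambda^*)\le(\lambda^*)^2\|x\|_2^2$, where the last step is (A1) again. ∎

## 3 Upper Bounds for Counting Stars

### 3.1 Unbiased Estimator Subroutine

Fix a set $U$ with $x(U)>0$, and let

$$R_U=\sum_{i\notin U}f_i,\qquad Q_U=\sum_{i\notin U}f_i^2/x_i.$$

**Algorithm 1: Excursion$(U)$**

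1. Draw samples until one lies in $U$.
2. Return $Z=x(U)\sum f_i/x_i$, where the sum is over the earlier samples, with multiplicity.

**Lemma 3.1.** *Algorithm 1 draws $W/x(U)$ samples in expectation. Its output satisfies $\mathrm E[Z]=R_U$ and $\mathrm{Var}[Z]=x(U)Q_U+R_U^2$.*

*Proof.* Let $w=W-x(U)$. The case $w=0$ is trivial. Otherwise the number of terms is geometric, with mean $\mu=w/x(U)$ and variance $\mu+\mu^2$. Given their number, the terms are independent copies of a variable $X$ with $\mathrm E[X]=R_U/w$ and $\mathrm E[X^2]=Q_U/w$. Their sum therefore has mean $\mu\mathrm E[X]$ and variance $\mu\mathrm E[X^2]+\mu^2\mathrm E[X]^2$. Multiplying the sum by $x(U)$ gives the claim. ∎

### 3.2 Crude Estimates

We need $W$ and $F$ only up to constant factors. The next lemma is proved in Appendix B.

**Lemma 3.2.** *There is a procedure that, with probability at least $0.94$, draws $O(k^*)$ samples and returns $\tilde W\in[W,2W]$ and $\tilde F\in[F/6,F]$.*

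A *batch of rate $\lambda$* consists of $\mathrm{Poi}(\lambda\tilde W)$ fresh samples. Put $\kappa=\tilde W/W\in[1,2]$. The multiplicities of the items in a batch are independent, and item $i$ appears $\mathrm{Poi}(\kappa\lambda x_i)$ times.

### 3.3 Full Algorithm

**Algorithm 2: Count-Stars$(\epsilon)$**

1. Compute $\tilde W$ and $\tilde F$. Set $\tau\gets\epsilon\tilde F$ and $U\gets\emptyset$.
2. For $j=0,1,2,\dots$, with $\lambda=\lambda_j=10\cdot2^j\tau^{-1/p}$:
   - (a) Add to $U$ the items in a batch of rate $\lambda$. Set $h\gets\lambda x(U)$.
   - (b) Draw a second batch of rate $\lambda$. With $a_i=f_i/(\lambda\tau x_i)$, compute $Y_1=\sum a_i$ and $Y_2=\sum a_i^2$ over its samples outside $U$, with multiplicity.
   - (c) If $h\ge1$, $Y_1^2\le h$ and $Y_2\le1$, then *accept*: return $f(U)$ plus the average of $\lceil10^9h\rceil$ calls to Excursion$(U)$.

For a round with $h>0$, define

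$$\Gamma=\frac{Q_U}{\lambda\tau^2}+\frac{R_U^2}{h\tau^2}.$$

By Lemma 3.1, one excursion has variance $h\tau^2\Gamma$. Step (c) is a test for $\Gamma=O(1)$, and the next lemma shows that it is reliable.

**Lemma 3.3.** *Suppose that $\tilde W$ and $\tilde F$ lie in the ranges of Lemma 3.2.*

1. *The probability of accepting in a round with $\Gamma>10^7$ is at most $0.01$.*
2. *Given any history of earlier rounds, a round with $\lambda\ge10^6\lambda^*$ accepts with probability at least $3/4$.*

A standard scheduling argument turns a bound that holds with constant probability into a bound in expectation. Both lemmas are proved in Appendix B.

**Lemma 3.4.** *Suppose that, with probability at least $0.9$, an algorithm returns an accurate output within $q\ge1$ queries, where $q$ depends on the input and is unknown. Then it can be converted into an algorithm that is accurate with probability at least $6/7$ and makes $O(q)$ expected queries.*

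**Theorem 3.5 (Main theorem).** *There is an algorithm that is given only $p\ge1$ and $\epsilon$ and has the following property. On every input with $0\le f_i\le x_i^p$ and $F>0$, it returns a $(1\pm\epsilon)$-approximation of $F$ with probability at least $6/7$, using $O(k^*(x,\epsilon))$ weighted samples in expectation.*

*Proof.* Run Algorithm 2 and condition on the event of Lemma 3.2. Then $\epsilon F/6\le\tau\le\epsilon F$.

Given the accepting round and its set $U$, the output has mean $f(U)+R_U=F$ and variance at most $\tau^2\Gamma/10^9$. If $\Gamma\le10^7$, Chebyshev's inequality shows that it is accurate with probability at least $0.99$. By Lemma 3.3, the algorithm accepts with a larger $\Gamma$ with probability at most $0.01$.

If round $j$ is reached, its two batches have expected total size at most $4\lambda_jW$. If it accepts, then $h\ge1$, so the excursions have expected total cost $\lceil10^9h\rceil W/x(U)=O(\lambda_jW)$.

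Let $j^*$ be the first round with $\lambda_j\ge10^6\lambda^*$. Since $\lambda_0\le60\lambda^*$, we have $\lambda_{j^*}\le2\cdot10^6\lambda^*$. Round $j^*+t$ is reached with probability at most $4^{-t}$. The expected cost of the loop is thus

$$O(W)\Big(\sum_{j\le j^*}\lambda_j+\sum_{t\ge1}4^{-t}2^t\lambda_{j^*}\Big)=O(k^*).$$

By Markov's inequality, the cost is $O(k^*)$ except with probability $0.01$. The failure probabilities add up to at most $0.09$, so Lemma 3.4 applies. ∎

### 3.4 Comparing $k^*$ to $m$ and $S_p$

**Proposition 3.6.** *For $p\ge2$,*

$$\frac W{(\epsilon F)^{1/p}}\le k^*\le\frac{2pW}{(\epsilon^2F)^{1/p}}\qquad\text{and}\qquad k^*=O\Big(\Big(\frac{W^p}{\epsilon F}\Big)^{2/(2p-1)}\Big).$$

*In particular, $O(m/(\epsilon^2S_p)^{1/p})$ expected samples suffice for counting stars.*

*Proof.* The lower bound is part of the definition. Put $y_i=\lambda x_i$, so that $f_i\le\lambda^{-p}y_i^p$.

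By (A2), $V\le p^p\lambda^{-p}F$. Also $y^pe^{-y}\le p^p\min\{y,y^2\}$, so (A1) gives $R\le2p^p\lambda^{-p}I$. Since $R\le F$, we obtain $\sigma^2\le3p^p\lambda^{-p}F$. This is at most $(\epsilon F)^2$ at $\lambda=2p(\epsilon^2F)^{-1/p}$, which proves the first upper bound.

By (A2) again, $V=O(\lambda^{1-2p}W)$ and $R=O(\lambda^{1-p}W)$. Together with $R/I=O(\lambda^{-p})$, this gives $\sigma^2=O(\lambda^{1-2p}W)$. So $\sigma\le\epsilon F$ once $\lambda W$ is a large constant times $(W^p/(\epsilon F))^{2/(2p-1)}$. Such a $\lambda$ is at least $(\epsilon F)^{-1/p}$, because $W^p\ge\epsilon F$ and $2/(2p-1)>1/p$. ∎

For degree moments, Fan and Shin observe that $W\le2(2\nu)^{1-1/p}F^{1/p}$. Indeed, the $2\nu$ endpoints of a maximum matching carry at least half the weight, and Hölder's inequality applies to them. Substituting this into Proposition 3.6 recovers both terms of (1).

Two examples show that $k^*$ can be polynomially smaller than $W/(\epsilon^2F)^{1/p}$.

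- **Regular graphs of degree $d\ge p$.** With $y=\lambda d$, we have $\sigma^2=F^2/(ny(e^y-1))$. For $\epsilon\ge n^{-1/2}$, this gives $k^*=\Theta(n^{1-1/p}\epsilon^{-1/p}+\sqrt n/\epsilon)$. For $p\ge3$ and large $n$, the saving is a factor $\epsilon^{-1/p}$.
- **One vertex $v$ is the center of all the stars.** With $y=\lambda x_v\ge\lambda F^{1/p}$, we have $\sigma^2\le F^2/(y(e^y-1))$. So $y=O(\log(1/\epsilon))$ suffices, and $k^*=\Theta(W/(\epsilon F)^{1/p})$. This saves the same factor for every $p\ge2$.

### 3.5 Allowing Degree Queries at Arbitrary Vertices

**Theorem 3.7.** *Let $p\ge2$ be an integer. Using degree and random edge queries, one can compute a $(1\pm\epsilon)$-approximation of $S_p>0$ with probability at least $2/3$ and $O(T(n,S_p,\epsilon))$ expected queries.*

*Proof.* Since $d\le p\binom dp^{1/p}$ for $d\ge p$, Hölder's inequality gives

$$W\le pn+pn^{1-1/p}S_p^{1/p}.\tag{2}$$

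Theorem 3.5 and Proposition 3.6 therefore give the first two rows of Table 1. For the third row we use a second algorithm.

Let $\theta$ be the least degree among 20 weighted samples, and let $W_\theta$ be the total degree of the vertices of degree at most $\theta$. Consider three random variables with values in $[0,1]$.

- For a weighted sample of degree $d$, the variable $\binom dp/(dn^{p-1})$ has mean $\mu_1=S_p/(Wn^{p-1})$.
- For a weighted sample of degree $d$, the variable $\mathbf 1[d\le\theta]$ has mean $\mu_2=W_\theta/W$.
- For a uniform vertex of degree $d$, the variable $(d/\theta)\mathbf 1[d\le\theta]$ has mean $\mu_3=W_\theta/(n\theta)$.

Then $S_p=n^p\theta\mu_1\mu_3/\mu_2$. We estimate each mean by Theorem A.1, with relative error $\epsilon/5$ and failure probability $0.01$, and substitute the estimates.

Fewer than $\sqrt m$ vertices have degree above $2\sqrt m$, and they span fewer than $m/2$ edges. Hence a weighted sample has degree at most $2\sqrt m$ with probability at least $1/4$. It follows that $\theta\le2\sqrt m$ except with probability $(3/4)^{20}<0.01$.

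A single sample falls at a degree whose cumulative probability is below $10^{-3}$ with probability at most $10^{-3}$. Hence $\mu_2\ge10^{-3}$ except with probability $0.02$. By Markov's inequality, with probability at least $0.9$ the algorithm is accurate and makes

$$O\big(\epsilon^{-2}(Wn^{p-1}/S_p+n/\sqrt m)\big)$$

queries.

Put $\alpha=n^{p+1}/S_p\ge1$. If $S_p\ge n$, then (2) gives $Wn^{p-1}/S_p=O(\alpha^{1-1/p})$. Since $W\ge S_p/n^{p-1}$, we also have $n/\sqrt m\le\sqrt{2\alpha}=O(\alpha^{1-1/p})$. The total is $O(\alpha^{1-1/p}/\epsilon^2)$, which is the third row.

Apply Lemma 3.4 to this algorithm. Interleave it with the algorithm of Theorem 3.5 and with a scan of all $n$ degrees, and return the first answer. The error probability is at most $2/7$, and the expected cost is at most three times the least of the three expected costs. ∎

## 4 Lower Bounds for Counting Stars

### 4.1 Lower Bound for Every Input

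Call a weighted sampling algorithm *valid* if it is accurate with probability at least $2/3$ on every input with $n$ items and $F>0$. It may depend on $n$, on $\epsilon$, and on the labeled input $x$ on which we measure its cost.

**Theorem 4.1.** *Consider either stars or moments. Let $x$ be an input with $F>0$ and at least one zero weight. Assume that $\epsilon F\ge1$ in the case of stars, and that $\epsilon\le10^{-5}$ if $p<2$. Then every valid algorithm draws $\Omega(k^*(x,\epsilon))$ samples in expectation on $x$.*

The zero weight says only that some label is unused. A condition of this kind is necessary, since one sample suffices when $n=1$.

In this subsection, $\tau=\epsilon F$ and $K=10^8$. The following lemma, proved in Appendix C.1, supplies the random deletions. Here $\delta_0$ is the point mass at zero.

**Lemma 4.2.** *Suppose that $\lambda^*>pK\tau^{-1/p}$, and that $p\ge2$ or $\epsilon\le10^{-5}$. Put $\lambda=\lambda^*/K$, $y_i=\lambda x_i$ and $g_i=\min\{f_i,\tau\}$. There are $\rho\ge0$ and $\eta_i\in[0,0.02]$ such that*

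$$\sum_i\eta_ig_i=100\tau\qquad\text{and}\qquad\sum_i\chi^2\Big((1-\eta_i)\mathrm{Poi}((1+\rho)y_i)+\eta_i\delta_0\ \Big\|\ \mathrm{Poi}(y_i)\Big)\le0.01.$$

*Proof of Theorem 4.1.* Let $c=1/(600p^2K)$ and $k=\lfloor ck^*\rfloor$. We show that a valid algorithm draws more than $k$ samples on $x$ with probability at least $0.1$.

Suppose not, and let $J=[(1-\epsilon)F,(1+\epsilon)F]$. On $x$, the algorithm outputs a value in $J$ within $k$ samples with probability at least $0.56$. On the other hand, consider an input whose total value $F'$ satisfies $F'\ge F+5\tau$ or $0<F'\le F-2\tau$. No value in $J$ is accurate for it, so the output lies in $J$ with probability at most $1/3$.

*Case 1: $\lambda^*\le pK\tau^{-1/p}$.* Give the unused label a weight $w$. For moments take $w=(5\tau)^{1/p}$, and for stars take $w=\lceil p(5\tau)^{1/p}\rceil$. In both cases $F$ grows by at least $5\tau$, and $w\le6p\tau^{1/p}$.

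The first $k$ samples from the two inputs can be coupled to agree except with probability $kw/W\le6cp^2K=0.01$. So on the new input the output lies in $J$ with probability at least $0.55$, a contradiction.

*Case 2: $\lambda^*>pK\tau^{-1/p}$.* Use the parameters of Lemma 4.2 to define two distributions on count vectors $(N_i)$.

- Under $P$, the counts are independent and $N_i\sim\mathrm{Poi}(y_i)$.
- Under $P'$, each item is first deleted independently with probability $\eta_i$, giving an input $x'$. The counts are then independent and $N_i\sim\mathrm{Poi}((1+\rho)\lambda x_i')$.

By Lemma 4.2 and (A4), the total variation distance between $P$ and $P'$ is below $0.06$.

Given a count vector, list $N_i$ copies of each $(i,x_i,f_i)$ in uniformly random order and feed the list to the algorithm. Say that the run *passes* if the algorithm outputs a value in $J$ without asking for a sample beyond the list.

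Under $P$, the list consists of $\mathrm{Poi}(\lambda W)$ independent samples from $x$. If $k\ge1$, then $\lambda W\ge k/(cK)\ge600k$. By Chebyshev's inequality, the list is then shorter than $k$ with probability at most $0.01$. So the run passes with probability at least $0.55$.

Under $P'$, the sum of $g_i$ over the deleted items has mean $100\tau$ and variance at most $100\tau^2$. Thus $F'\le F-2\tau$ except with probability $0.011$. A fixed item of positive value survives with probability at least $0.98$, and then $F'>0$. Given $x'$, the list consists of independent samples from $x'$. So the run passes with probability at most $1/3+0.031<0.37$. This contradicts the bound on the total variation distance. ∎

### 4.2 Lower Bound for Graphs

The inputs constructed above need not be degree sequences, so graphs require a separate argument.

**Theorem 4.3.** *Let $p\ge2$ be an integer, let $n$ be sufficiently large, and let $1\le s\le n^{p+1}$. Suppose that an algorithm with degree, neighbor, pair and random edge queries gives a $(1\pm\epsilon)$-approximation of $S_p$, with probability at least $2/3$, on all $n$-vertex graphs with $S_p=\Theta(s)$. Then it makes $\Omega(T(n,s,\epsilon))$ expected queries on one of these graphs.*

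The construction starts from a regular graph whose edges are grouped into small matchings. Each matching has a hidden bit. If the bit is set, all edges of the matching are rerouted through one new vertex. The old degrees do not change, so approximating $S_p$ amounts to approximating the number of set bits. Appendix C.2 gives the proof.

## Appendix A: Useful Inequalities

- **(A1)** For $y\ge0$, we have $\frac12\min\{y,y^2\}\le y(1-e^{-y})\le y^2$.
- **(A2)** For $y\ge0$ and $a>0$, we have $y^a\le a^ae^y$.
- **(A3)** For independent $N_i\sim\mathrm{Poi}(\mu_i)$, the sum $Y=\sum a_iN_i$ has mean $\sum a_i\mu_i$ and variance $\sum a_i^2\mu_i$. If all $a_i\in[0,1]$, Chebyshev's inequality gives $\Pr[Y\le\mathrm E[Y]/2]\le4/\mathrm E[Y]$.
- **(A4)** For product distributions, $d_{TV}(\prod P_i',\prod P_i)\le\frac12\big(\exp(\sum_i\chi^2(P_i'\|P_i))-1\big)^{1/2}$.

**Theorem A.1** (Stopping rule theorem [DKLR00]). *Given $\epsilon,\delta\in(0,1)$ and independent copies of a $[0,1]$-valued random variable with unknown mean $\mu>0$, one can compute a $(1\pm\epsilon)$-approximation of $\mu$ with probability at least $1-\delta$, using $O(\log(2/\delta)/(\epsilon^2\mu))$ copies in expectation.*

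## Appendix B: Proofs of Lemmas 3.2, 3.3 and 3.4

### B.1 Proof of Lemma 3.2

**Estimating $W$.** Sample until some item repeats, and let $N\le n+1$ be the number of steps. Let $U_t$ be the set seen before step $t$, and put $A=\sum_{t\le N}x(U_t)$.

Given the past, step $t$ is a repeat with probability $\pi_t=x(U_t)/W$. Hence

$$1-A/W=\sum_{t\le N}(\mathbf 1[t=N]-\pi_t)$$

is a stopped martingale. Its mean is zero, so $\mathrm E[A]=W$. Its second moment is $\mathrm E\sum_{t\le N}\pi_t(1-\pi_t)\le1$, so $\mathrm{Var}[A]\le W^2$. Let $\tilde W$ be $3/2$ times the average of 900 copies of $A$. Then $\tilde W\in[W,2W]$ with probability at least $0.99$.

To bound $\mathrm E[N]$, let each item $i$ arrive as a Poisson process of rate $x_i$. The first repeat occurs at expected time $\mathrm E[N]/W$. Since $e^y\ge(1+y)(1+y^2/6)$, the probability of no repeat by time $u$ is

$$\prod_ie^{-ux_i}(1+ux_i)\le\big(1+u^2\|x\|_2^2/6\big)^{-1}.$$

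Integrating over $u$ gives $\mathrm E[N]\le4W/\|x\|_2$, which is at most $8k^*$ by Lemma 2.1.

**Estimating $F$.** Assume that $\tilde W\in[W,2W]$. Let $X_\lambda=\lambda^{-1}\sum f_i/x_i$, summed over a batch of rate $\lambda$. We have $f_i/x_i\le f_i^{1-1/p}\le F^{1-1/p}$. So (A3) gives $\mathrm E[X_\lambda]=\kappa F$ and $\mathrm{Var}[X_\lambda]\le2F^{2-1/p}/\lambda$. By Chebyshev's inequality,

$$\Pr\big[F/2\le X_\lambda\le5F/2\big]\ge0.99\qquad\text{whenever }\lambda\ge800F^{-1/p}.\tag{3}$$

Try $\lambda=2^j/\tilde W$ for $j=0,1,\dots$, and stop when $X_\lambda\ge400\lambda^{-p}$. The first rate is at most $F^{-1/p}$. By Markov's inequality, the probability of stopping at any $\lambda<F^{-1/p}$ is at most the geometric sum $\sum2F\lambda^p/400\le0.01$.

At the first rate that is at least $800F^{-1/p}$, the threshold $400\lambda^{-p}$ is at most $F/2$. By (3), the search has stopped by then with probability at least $0.99$. So with probability at least $0.98$, the final $\lambda$ lies in $[F^{-1/p},1600F^{-1/p}]$.

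Return $\tilde F=X_{800\lambda}/3$, computed from a fresh batch. By (3), it lies in $[F/6,F]$ except with probability $0.01$. The batches at all these rates have expected total size $O(W/F^{1/p})=O(k^*)$.

Applying Markov's inequality to the costs of the two parts adds $0.02$ to the failure probability, for a total of $0.06$. ∎

### B.2 Proof of Lemma 3.3

Given $U$, (A3) yields

$$\mathrm E[Y_1]=\frac{\kappa R_U}\tau,\qquad\mathrm E[Y_2]=\mathrm{Var}[Y_1]=\frac{\kappa Q_U}{\lambda\tau^2}.\tag{4}$$

**Part 1.** Draw the batches of step (a) for all rounds in advance, and condition on them. This fixes $U$ and $\Gamma$ in every round, and is independent of the batches of step (b). As $U$ grows and $\lambda$ doubles, $\Gamma$ at least halves from each round to the next. Consider a round $j$ with $h\ge1$ and $\Gamma>10^7$.

Suppose first that some $i\notin U$ has $a_i>1$. Then $x_i>\tau^{1/p}$, since otherwise $a_i\le x_i^{p-1}/(\lambda\tau)\le\tau^{-1/p}/\lambda\le1$. The round can accept only if its second batch misses $i$. This has probability at most $e^{-\lambda x_i}\le e^{-10\cdot2^j}$.

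Otherwise $a_i\le1$ for all $i\notin U$, so the tail bound in (A3) applies to both $Y_1$ and $Y_2$. One of the two terms of $\Gamma$ is at least $\Gamma/2$.

- If it is the first, then $\mathrm E[Y_2]\ge\Gamma/2$, so $\Pr[Y_2\le1]\le8/\Gamma$.
- If it is the second, then $\mathrm E[Y_1]\ge\sqrt{h\Gamma/2}$. As $h\ge1$, we get $\Pr[Y_1\le\sqrt h]\le4\sqrt{2/\Gamma}$.

Both bounds are at most $6/\sqrt\Gamma$. Summing over the rounds gives at most

$$\sum_{j\ge0}e^{-10\cdot2^j}+\frac{6\cdot10^{-7/2}}{1-2^{-1/2}}<0.01.$$

**Part 2.** Keep each sample of the round's first batch with probability $1/\kappa$, and let $U'\subseteq U$ be the set of items kept. Independently of the past and of each other, the items lie in $U'$ with probabilities $1-e^{-\lambda x_i}$. Therefore

$$\mathrm E[Q_{U'}/\lambda]=V(\lambda),\qquad\mathrm E[R_{U'}]=R(\lambda),\qquad\mathrm E[\lambda x(U')]=I(\lambda).$$

Since $ye^{-y}\le1$, the variance of $\lambda x(U')$ is at most $I(\lambda)$. Lemma 2.1 gives $I(\lambda)\ge10^6/2$ and $\sigma^2(\lambda)\le10^{-6}(\epsilon F)^2$.

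We apply Markov's and Chebyshev's inequalities and use $U'\subseteq U$. Except with probability $0.11$,

$$Q_U/\lambda\le20V(\lambda),\qquad R_U\le20R(\lambda),\qquad h\ge I(\lambda)/2\ge1.$$

In that case $\Gamma\le800\sigma^2(\lambda)/\tau^2\le800\cdot36\cdot10^{-6}<0.03$. By (4), $\mathrm E[Y_2+Y_1^2/h]\le4\Gamma<0.12$. So the test fails with conditional probability at most $0.12$, and the total failure probability is below $1/4$. ∎

### B.3 Proof of Lemma 3.4

For $i\ge1$, let $\mathcal A_i$ run $110i$ independent copies of the algorithm in turn, one query at a time. It stops when $88i$ copies have halted, and returns the median of their outputs.

By Hoeffding's inequality, except with probability $e^{-2.2i}\le8^{-i}$, at least $88i$ copies are accurate within $q$ queries. In that case $\mathcal A_i$ stops within $110iq$ queries. At most $22i$ of the outputs it uses are inaccurate, so its median is accurate.

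Run all the $\mathcal A_i$ together. Give the $t$th query to $\mathcal A_i$ when $2^{i-1}$ is the largest power of two dividing $t$, and return the first output. The error probability is at most $\sum_i8^{-i}=1/7$. By considering the least $i$ for which $\mathcal A_i$ succeeds, the expected cost is at most $\sum_i8^{-(i-1)}\cdot2^i\cdot110iq=O(q)$. ∎

## Appendix C: Proofs of the Lower Bounds

### C.1 Proof of Lemma 4.2

Since $\lambda^*$ exceeds $\tau^{-1/p}$, continuity gives $\sigma(\lambda^*)=\tau$. Since $\lambda\ge p\tau^{-1/p}$, we have $f_i\le\tau(y_i/p)^p$. Together with (A2), this implies

$$f_i\le g_ie^{y_i}\qquad\text{and}\qquad g_i\le\tau y_i.\tag{5}$$

Let $P_0=\mathrm{Poi}(y)$. Relative to $P_0$, the distribution $\mathrm{Poi}((1+\rho)y)$ has density $L(j)=e^{-\rho y}(1+\rho)^j$, and $\delta_0$ has density $L_0(j)=e^y\mathbf 1[j=0]$. Under $P_0$, we have $\mathrm E[L^2]=e^{\rho^2y}$, $\mathrm E[LL_0]=e^{-\rho y}$ and $\mathrm E[L_0^2]=e^y$. So the divergence of one item, with parameters $y$ and $\eta$, is

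$$\chi^2=(1-\eta)^2(e^{\rho^2y}-1)+2\eta(1-\eta)(e^{-\rho y}-1)+\eta^2(e^y-1).\tag{6}$$

One of the two terms of $\sigma^2(\lambda^*)$ is at least $\tau^2/2$.

**Case (i): $V(\lambda^*)\ge\tau^2/2$.** Let $V_g=\sum_ig_i^2e^{-y_i}/y_i$. By (5),

$$V(\lambda^*)\le\sum_i\frac{g_i^2e^{(2-K)y_i}}{Ky_i}\le\frac{V_g}K.$$

Hence $\beta:=100\tau^2/V_g\le200/K$. Take $\rho=0$ and $\eta_i=\beta g_ie^{-y_i}/(\tau y_i)$. Then $\eta_i\le\beta$ by (5), and $\sum_i\eta_ig_i=\beta V_g/\tau=100\tau$.

By (6) and $e^y-1\le ye^y$, the total divergence is at most

$$\sum_i\eta_i^2y_ie^{y_i}=\beta^2V_g/\tau^2=100\beta<0.01.$$

**Case (ii): $R(\lambda^*)^2/I(\lambda^*)\ge\tau^2/2$.** Let $R_g=\sum_ig_ie^{-y_i}$ and $I=I(\lambda)$. By (5), $R(\lambda^*)\le R_g$. By Lemma 2.1, $I(\lambda^*)\ge KI$. So $\beta:=100\tau/R_g$ satisfies

$$\beta^2I\le2\cdot10^4/K=2\cdot10^{-4}.\tag{7}$$

We claim that $\beta\le0.02$. If $I\ge1/2$, this follows from (7). Otherwise (A1) shows that all $y_i<1$ and $\sum_iy_i^2<1$. For $p\ge2$, that would give $F\le\tau\sum_iy_i^p<\tau$, which is impossible. For $p<2$, it gives $g_i=f_i$ for all $i$. Then $R_g\ge F/e$, and $\beta\le100e\epsilon<0.02$.

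Take $\eta_i=\beta e^{-y_i}$ and $\rho=\beta/(1-\beta)\le2\beta$. Then $\sum_i\eta_ig_i=100\tau$ and $\eta_i\le\beta\le\rho$. We now bound (6) for one item.

Suppose that $y\le1$. We use $e^z-1\le z+z^2$ and $e^{-z}-1\le-z+z^2/2$, valid for $z\in[0,1]$. The terms linear in $y$ form a square:

$$\chi^2\le y\big((1-\eta)\rho-\eta\big)^2+(\rho^4+\eta\rho^2+\eta^2)y^2.$$

Our choice of $\rho$ gives $(1-\eta)\rho-\eta=\rho(1-e^{-y})\in[0,\rho y]$. Thus $\chi^2\le4\rho^2y^2$.

Suppose that $y>1$. Then $y\le2I$ by (A1), so $\rho^2y\le1$ by (7). Dropping the negative term of (6) gives $\chi^2\le2\rho^2y+\beta^2e^{-y}\le3\rho^2y$.

In both ranges $\chi^2\le4\rho^2\min\{y,y^2\}$. By (A1) and (7), the total divergence is at most $8\rho^2I\le32\beta^2I<0.01$. ∎

### C.2 Proof of Theorem 4.3

**Parameters.** Changing $s$ by a constant factor changes $T$ by at most a constant factor. We may therefore assume that $C_p\le s\le c_pn^{p+1}$, for a large constant $C_p$ and a small constant $c_p$. Put

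$$L=64p^2,\qquad a=\lfloor n/3\rfloor,\qquad d=\max\{1,\lfloor(s/n)^{1/p}\rfloor\}.$$

Then $Ld\le a$, $s\le n(2d)^p$ and $d^p/s\le\max\{1/s,1/n\}$.

Define $\epsilon_1$ by $\epsilon_1^2s=750(2Ld)^p$. For large $C_p$ and $n$, we have $\epsilon_1\le1/2$. Assume for now that $\epsilon\ge\epsilon_1$, and set

$$b=\min\Big\{a,\Big\lfloor\tfrac12(\epsilon^2s/750)^{1/p}\Big\rfloor\Big\},\qquad M=d\lfloor a/b\rfloor,\qquad t=s\Big/\binom{2b}p,\qquad\mu=t/M.$$

Then $Ld\le b\le a$, $da/(2b)\le M\le a$ and $t\ge750/\epsilon^2$. Using $\binom{2b}p\ge(2b/p)^p$ and $n\le4a$,

$$\mu\le n\Big(\frac{pd}b\Big)^p\frac{2b}{da}\le8p\Big(\frac{pd}b\Big)^{p-1}\le\frac18.$$

**Construction.** The base graph is bipartite, with two copies of $\mathbb Z_a$ as its sides. It is the union of the $d$ perfect matchings that join $v$ to $v+j$, for $0\le j<d$. From each perfect matching, choose $\lfloor a/b\rfloor$ disjoint *blocks* of $b$ edges. This gives $M$ blocks. Add vertices $u_1,\dots,u_M$, and pad to $n$ vertices with isolated ones.

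For $z\in\{0,1\}^M$, form $G_z$ as follows. Whenever $z_i=1$, replace each edge $\{v,w\}$ of block $i$ by $\{v,u_i\}$ and $\{u_i,w\}$. The new edges take the places of the old one in the adjacency lists of $v$ and $w$.

Each block is a matching, so $G_z$ is simple. Base vertices keep degree $d$, and $u_i$ has degree $2bz_i$. Hence

$$S_p(G_z)=S_0+|z|s/t,\qquad\text{where }S_0=2a\binom dp\le s.$$

**Simulating queries.** A degree, neighbor or pair query can be answered by reading at most one bit of $z$.

For a random edge query, choose a uniform base edge and a uniform side in $\{1,2\}$, and read the bit of the edge's block, if it has one. If the edge was replaced, return the new edge on the chosen side. If not, return the edge itself for side 1, and try again for side 2. Each edge of $G_z$ corresponds to exactly one choice, so the result is uniform. At most two bits are read in expectation.

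**The two families.** Let the bits be independent, with mean $\mu$ in the first family and $(1+13\epsilon)\mu$ in the second. In each family, $|z|$ has variance at most $7.5t$. So it is within $\epsilon t$ of its mean with probability at least $0.99$.

On that event, $s/2\le S_p\le9s$. Moreover, $S_p\le S_0+(1+\epsilon)s$ in the first family, and $S_p\ge S_0+(1+12\epsilon)s$ in the second. No output is accurate for both, since

$$(1-\epsilon)\big(S_0+(1+12\epsilon)s\big)-(1+\epsilon)\big(S_0+(1+\epsilon)s\big)\ge\epsilon s(7-13\epsilon)>0.$$

Suppose that the algorithm makes at most $q$ expected queries on every graph with $s/2\le S_p\le9s$. Cut off the simulation after $40q$ bits. By Markov's inequality, it still identifies each family with probability at least $2/3-0.01-0.05>0.6$.

Each newly read bit contributes Kullback–Leibler divergence at most $(13\epsilon\mu)^2/(\mu(1-\mu))\le200\epsilon^2\mu$. The chain rule and Pinsker's inequality give

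$$q=\Omega\Big(\frac1{\epsilon^2\mu}\Big)=\Omega\Big(\frac{ndb^{p-1}}{\epsilon^2s}\Big).\tag{8}$$

Substituting $d=\Theta(\max\{1,(s/n)^{1/p}\})$ and $b=\Theta(\min\{n,(\epsilon^2s)^{1/p}\})$ yields the three rows of Table 1.

Finally, if $\epsilon<\epsilon_1$, the algorithm also achieves accuracy $\epsilon_1$. At that accuracy $b=Ld$, and (8) is $\Omega(n)$. ∎

## Appendix D: Extension to Directed Graphs

As in [ABG+18], let $L=\sum_v\deg^-(v)\deg^+(v)$ be the number of directed paths of length two. In database terms, this is the size of a join between two columns. Queries return a uniformly random arc, or the in-degree or out-degree of a vertex.

**Corollary D.1.** *If $L>0$, a $(1\pm\epsilon)$-approximation of $L$ can be computed with probability at least $2/3$ using $O(m/(\epsilon\sqrt L))$ expected queries. If the in-degree and out-degree of every vertex are within a factor $r$ of each other, this is $O(\sqrt{rn}/\epsilon)$. The algorithm does not need to know $r$.*

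*Proof.* Take $x_v=\deg^-(v)+\deg^+(v)$ and $f_v=\deg^-(v)\deg^+(v)\le x_v^2$. A random endpoint of a random arc is a weighted sample, and $W=2m$. Theorem 3.5 and Proposition 3.6 with $p=2$ give the first bound.

Under the ratio assumption, $x_v\le2\sqrt{rf_v}$. The Cauchy–Schwarz inequality then gives $m\le\sqrt r\sum_v\sqrt{f_v}\le\sqrt{rnL}$. ∎
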